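\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fd}{\mathfrak d}
\newcommand{\n}{\mathrm n}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CM}{\mathrm{CM}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
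\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Forgetful maps and their singular Heegner loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{11G18, 14G35}
\keywords{Shimura variety, Heegner point, abelian variety, quaternion algebra}

\begin{abstract}
By a theorem of Rotger, the map which forgets the quaternionic multiplication of a principally polarized abelian variety, and retains the action of the centre, embeds an Atkin-Lehner quotient of a Shimura variety away from a finite set of Heegner points. We describe this set explicitly and find its order of magnitude over any totally real field. Over $\Q$ we prove that it is empty exactly for the discriminants $6$ and $10$. We also extend the factorization of the forgetful maps to all orders, all polarizations and the map into $\cA_g$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a totally indefinite quaternion algebra $B$ whose centre $F$ is totally real, of degree $n$ over $\Q$. Polarized abelian varieties of dimension $g=2n$ with multiplication by an order $\cO\subset B$ are parametrized by a Shimura variety $X$. Restricting the multiplication to a totally real quadratic order $S$, to the centre, or to $\Z$ gives maps
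$$X\longrightarrow \cH_S\longrightarrow \cH_F\longrightarrow \cA_g .$$

Suppose that $\cO$ is maximal, of discriminant $D$, and that the polarizations are principal. Rotger \cite[Theorem 4.4]{Ro} proved that the images of $X$ in $\cH_F$ and $\cH_S$ are birational to quotients of $X$ by explicit groups of Atkin-Lehner involutions. The birational maps are isomorphisms outside finite sets $\cT_F$ and $\cT_S$, the \emph{singular Heegner loci}, which he left undetermined.

The later work that we know concerns $F=\Q$. Lin and Yang \cite{LiYa}, following Hashimoto \cite{Ha} and Runge \cite{Ru}, classified the image curves by binary quadratic forms, parametrized those of genus $0$, and observed that self-intersections are frequent. Guo and Yang \cite{GuYa} carried the birational description over to Eichler orders of square-free level and computed the intersections with Humbert surfaces. For $D=6$ and $10$, Baba and Granath \cite{BaGr} had parametrized the locus of Jacobians by Igusa invariants.

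Our aim is to say which points belong to the singular Heegner loci, how many there are, and when there are none. Let $B$ be a division algebra and write $|\cdot|$ for the absolute norm. We give an exact parametrization of the points where two branches of the image meet. Their discriminants divide ideals of the shape $(4D^2-t^2)/\fd_S$, where $\fd_S$ is the discriminant of a quadratic order fixed by the Rosati involution. If $m_0$ is the least value of $|\fd_S|$, we deduce that, for fixed $F$,
$$\#\cT_F=|D|^{2+o(1)}\,m_0^{-3/2}\ \geq\ |D|^{5/4-o(1)} .$$
For $F=\Q$ we decide completely when the birational maps are isomorphisms:
$$\cT_\Q=\emptyset\iff D\in\{6,10\},\qquad \cT_S=\emptyset\iff |\fd_S|\geq 4D .$$
We also remove all hypotheses on the order and the polarization from the factorization theorem, and we treat the map into $\cA_g$. For this map the covering group need not be abelian and the exceptional locus need not be finite.

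Several ideas are borrowed. The lattices of symmetric endomorphisms are, for $F=\Q$, Kani's refined Humbert invariants \cite{Ka}, and in that case their volumes are computed in \cite{LiYa}. Sorting the intersection points of special cycles by Gram matrices is the method of Hirzebruch and Zagier \cite{HiZa} and of Kudla and Rapoport \cite{KuRa}. In particular, the numbers $(4D^2-t^2)/p$ already govern in \cite{HiZa} the self-intersections of curves on a Hilbert modular surface of prime discriminant $p$. That a special subvariety is normalized by the quotient of its domain by its stabilizer is a standard principle.

Sections 1 and 2 fix the setting, and the results are stated in Section 3. The general factorization is proved in Section 4. Section 5 studies the endomorphisms at a Heegner point, and Sections 6 to 8 contain the remaining proofs. We end with three examples.

\section{Quaternion orders and their symmetric elements}

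Let $R$ be the ring of integers of $F$. We write $a\succ0$ if $a\in F$ is totally positive, and $\fd_C$ for the discriminant of a quadratic $R$-order $C$. The reduced trace and norm of $B$ are $\tr$ and $\n$, and $\langle x,y\rangle=\tr(x\bar y)$.

We use the following facts from \cite[Chapters II, III]{Vi}. One has $\n(B^*)=F^*$, and the group $B^1$ of elements of norm $1$ satisfies strong approximation. The left ideals of a maximal order $\cO$ are locally principal, and two of them with the same norm differ by right multiplication by an element of $B^1$. If $\fp$ does not ramify in $B$, then $\cO_\fp\simeq \mathrm M_2(R_\fp)$. Otherwise $\cO_\fp$ consists of all integral elements of $B_\fp$ and equals $R'\oplus R'\Pi$, where $R'/R_\fp$ is unramified quadratic, $\Pi^2$ generates $\fp$, and $\Pi a=\bar a\Pi$ for $a\in R'$.

In the rest of this section $\cO$ is maximal and $\mu\in\cO$ satisfies $\mu^2=-D$, where $D\succ0$ generates the discriminant of $B$. Then $\mu\cO=\cO\mu$, the dual lattice of $\cO$ is $\mu^{-1}\cO$, and $\cO/\mu\cO$ is the product of the quadratic extensions of the fields $R/\fp$, $\fp\mid D$.

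Put $x^\varrho=\mu^{-1}\bar x\mu$ and let $P_F$ be the plane of elements anticommuting with $\mu$. The quadratic form $v\mapsto v^2$ is totally positive definite on $P_F$. Let
$$M=\{x\in\cO: x^\varrho=x\}=\cO\cap(F\oplus P_F),\qquad P=\{2x-\tr x: x\in M\}.$$
The \emph{volume} of a quadratic lattice is the ideal generated locally by the determinant of a Gram matrix, taken with the values of the form on the diagonal.

A \emph{symmetric order} is an order $S=\cO\cap F[v]$ with $0\ne v\in P_F$. Its discriminant $\fd_S$ is the volume of $P\cap Fv$. For $\fp\mid D$, the ring $S_\fp$ is the maximal order of a field.

\begin{lemma}\label{order}
\begin{enumerate}
\item[(a)] $M$ generates the ring $\cO$, and $\vol P=4DR$. If $S$ is a symmetric order and $v$ generates $P_\fp\cap S_\fp$, then $M_\fp=S_\fp\oplus R_\fp w$ with $w\in v^{-1}\mu+F_\fp[v]$.
\item[(b)] The dual of $M$ for $\langle\,,\rangle$ is $\{\mu^{-1}(\frac12\tr\alpha-\alpha):\alpha\in\cO\}$.
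\item[(c)] If $c\in\cO_\fp$ is not in $R_\fp+\fp\cO_\fp$, the commutators $[x,c]$, $x\in\cO_\fp$, generate the right ideal $\mu\cO_\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The lattice $M$ is the kernel of the surjection $\cO\to R$, $x\mapsto\tr(\mu^{-1}x)$. The determinant of $\langle\,,\rangle$ on $\cO$ is $D^2$, so on $M$ it is $D^2\langle\mu^{-1},\mu^{-1}\rangle=2D$. Take a basis $1$, $x=(a+v)/2$, $w=(a'+u)/2$ of $M_\fp$, where $v,u$ is a basis of $P_\fp$. It shows that $\vol P=4DR$. Write $vu=b+c\mu$. Taking norms gives $c^2D=v^2u^2-b^2$, so $c=2$ after scaling $w$ by a unit. Then $w$ has the stated form and $\tr(\mu^{-1}xw)=1$. Hence $\cO_\fp=M_\fp+R_\fp xw$.

(b) The dual of $M$ is the orthogonal projection of $\mu^{-1}\cO$ to $F\oplus P_F$.

(c) The ideal is two-sided because $y[x,c]=[yx,c]-[y,c]x$. It lies in $\mu\cO_\fp$ because $\cO/\mu\cO$ is commutative. It does not lie in $\fp\cO_\fp$ because the centre of $\cO/\fp\cO$ is $R/\fp$. Since the nonzero two-sided ideals are the powers of the radical, it equals $\mu\cO_\fp$.
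\end{proof}

\section{Shimura varieties and their stable groups}

A \emph{datum} consists of a full $\Z$-lattice $\Lambda\subset B$ and a pure quaternion $\nu$ with $\n(\nu)\succ0$, such that the alternating form
$$E(x,y)=\tr_{B/\Q}(\bar x\nu y)$$
is integral on $\Lambda$. Let $\cO$ be the left order of $\Lambda$; it can be any $\Z$-order of $B$. The adjoint of $a\in B$ for $E$ is $a^\varrho=\nu^{-1}\bar a\nu$.

Let $S\subseteq\cO$ be any subring such that $S\otimes\Q$ is stable under $\varrho$. Let $\cD_S$ be the domain of complex structures $J$ on $B\otimes\R$ which commute with $S$ and make $E(x,Jy)$ symmetric and positive definite. Let $\Gamma_S$ be the centralizer of $S$ in $\mathrm{Sp}(\Lambda,E)$. The normal quasi-projective variety
$$\cH_S=\Gamma_S\backslash\cD_S$$
classifies the polarized complex abelian varieties with an action of $S$ whose homology is isomorphic to $(\Lambda,E)$. For $S=\cO$ we obtain the Shimura variety $X$, whose points we write $(A,\lambda,\iota)$. Here $\cD_\cO\simeq\mathfrak H^n$ consists of right multiplications by square roots of $-1$ in $B\otimes\R$, and $\Gamma_\cO$ is the norm one group of the right order of $\Lambda$. For $S=\Z$ we obtain a Siegel modular variety. The forgetful map
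$$\pi_S:X\longrightarrow\cH_S$$
is algebraic (\cite{BaBo}, \cite{Bo}), and we denote its image by $\widetilde X_S$. As in \cite{Ro}, we use the subscript $F$ when $S=R$.

The datum is \emph{of principal type} if $\cO$ is maximal, $\nu=\mu^{-1}$ with $\mu$ as in Section 1, and $E$ is unimodular on $\Lambda$. The last condition says that $\n(\Lambda)$ is the inverse different of $F$. These are the data of \cite[Theorem 4.4]{Ro}.

\begin{lemma}\label{genus}
Let $\Lambda'$ be an $\cO$-lattice of rank $4n$ over $\Z$, with a nondegenerate alternating form $E'$ whose adjoint involution on $B$ is $\varrho$. If $(\Lambda',E')$ is isomorphic to $(\Lambda,E)$ over every $\Z_p$, then it is isomorphic to $(\Lambda,E)$. For a datum of principal type it suffices that $E'$ be unimodular.
\end{lemma}

\begin{proof}
Identify $\Lambda'\otimes\Q$ with $B$. Then $E'(x,y)=E(x,yc)$ for some $c\in B^*$, and $c=\bar c$ because $E'$ is alternating. As $\n(B^*)=F^*$, we may change the identification so that $c=1$. Local isomorphisms are now right multiplications by elements of norm $1$, and strong approximation gives a global one. In the principal case, unimodularity gives $\n(\Lambda')=\n(\Lambda)$.
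\end{proof}

Let $\Aut_S(\cO,\varrho)$ be the group of ring automorphisms of $\cO$ which fix $S$ pointwise and commute with $\varrho$ on $B$. They need not be $F$-linear. The group is finite, since it preserves the definite form $\tr_{B/\Q}(aa^\varrho)$.

\begin{definition}
Let $\widetilde W_S$ consist of those $\theta\in\Aut_S(\cO,\varrho)$ such that twisting the action of $\cO$ by $\theta$ does not change the isomorphism class of $(\Lambda,E)\otimes\Z_p$ for any $p$. Let $I_S\subseteq \widetilde W_S$ consist of the conjugations by elements $u\in\cO^*$ which commute with $S$ and satisfy $uu^\varrho=1$. The \emph{stable group} of $S$ is $W_S=\widetilde W_S/I_S$.
\end{definition}

By Lemma \ref{genus}, $W_S$ acts on $X$ by $(A,\lambda,\iota)\mapsto(A,\lambda,\iota\theta^{-1})$. For a datum of principal type, $\widetilde W_S$ is all of $\Aut_S(\cO,\varrho)$, and $W_F$ takes the place of the group $W_0$ of \cite{Ro}.

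\begin{definition}
Let $x\in\widetilde X_S$ be represented by $J\in\cD_\cO$, with abelian variety $A$. A \emph{branch} at $x$ is a subring of $\End(A)$ of the form $\gamma\cO\gamma^{-1}$, $\gamma\in\Gamma_S$. We call $x$ a \emph{crossing} if it has at least two branches.
\end{definition}

We write $G$ for the stabilizer of $J$ in $\Gamma_S$, which is the automorphism group of the object $x$. We write $T$ for the tangent space of $\cD_S$ at $J$, and $T_1,\dots,T_r\subseteq T$ for the tangent spaces of the domains $\gamma\cD_\cO$ of the branches. Finally, a point of $X$, or its image, is a \emph{Heegner point} if $\End_\cO(A)\otimes\Q$ is a CM quadratic extension of $F$.

\section{Main theorems and corollaries}

\begin{theorem}\label{A}
Take any datum and any subring $S$ as in Section 2.
\begin{enumerate}
\item[(i)] The map $\pi_S$ is finite, of degree $\#W_S$ onto its image. It is the composite of $X\to X/W_S$ and a map $b_S:X/W_S\to\widetilde X_S$, which is the normalization. Thus the locus $\cT_S$ where $b_S^{-1}$ is not defined is the non-normal locus.
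\item[(ii)] The germ of $\widetilde X_S\subseteq\cH_S$ at $x$ is that of $(T_1\cup\dots\cup T_r)/G\subseteq T/G$ at $0$. One has $x\notin\cT_S$ if and only if $G$ is transitive on the branches and the restriction $\C[T]^G\to\C[T_1]^{G_1}$ is onto, where $G_1$ is the stabilizer of $T_1$. Every point of $\cT_S$ is a crossing.
\item[(iii)] Suppose that $F\subseteq S\otimes\Q$, or that $B$ does not descend to a proper subfield of $F$. Then all crossings are Heegner points and $\cT_S$ is finite.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{degree}
For a datum of principal type, $\deg\pi_F$ divides $4$, and $\deg\pi_\Z/\deg\pi_F$ is the order of the image of $\Aut_\Z(\cO,\varrho)$ in $\Aut(F)$.
\end{corollary}

\begin{proof}
An element of $\widetilde W_F$ sends $\mu$ to $\pm\mu$. If it fixes $\mu$, it is the conjugation by some $a\in F(\mu)^*$, and it is determined by $a/\bar a=a^2/\n(a)$. This element normalizes $\cO$ and has norm $1$, so it lies in the finite cyclic group $\Omega=\cO\cap B^1\cap F(\mu)$. The elements of $\Omega^2$ come from $I_F$, and $[\Omega:\Omega^2]=2$. This gives the first claim. The second follows from $I_\Z=I_F$.
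\end{proof}

In particular, the degrees given in \cite[Corollary 4.5]{Ro} need correction when $\Omega$ contains a nontrivial element of odd order, as in Example \ref{smooth}.

\emph{In the remaining statements of this section, the datum is of principal type and $B$ is a division algebra.}

At a Heegner point put $C_A=\End_\cO(A)$ and $\fd_A=\fd_{C_A}$. The module $\Lambda/\mu\Lambda$ is free of rank one over $\cO/\mu\cO$, so $C_A$ acts on it through a homomorphism $o_A:C_A\to\cO/\mu\cO$. Given a CM quadratic $R$-order $C$ and an $R$-algebra homomorphism $o:C\to\cO/\mu\cO$, let $\CM(C,o)$ be the set of isomorphism classes of quadruples $(A,\lambda,\iota,\psi)$, where $(A,\lambda,\iota)\in X$ and $\psi:C\hookrightarrow C_A$ is an $R$-embedding with $o_A\psi=o$. Proposition \ref{count} expresses its cardinality by class numbers.

\begin{definition}
Let $S=\cO\cap F(v)$ be a symmetric order, $\sigma$ an $R$-isomorphism of $S$ onto a symmetric order, and $t\in F$. Define a linear map $\phi$ of $F\oplus P_F$ to itself by $\phi|_S=\sigma$ and $\phi(v\mu)=\frac{t}{2D}\,\sigma(v)\mu$. The triple $\xi=(S,\sigma,t)$ is \emph{admissible} if
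$$4D^2-t^2\succ0\qquad\text{and}\qquad\langle M,\phi M\rangle\subseteq R.$$
\end{definition}

\begin{theorem}\label{B}
\begin{enumerate}
\item[(i)] Given $S$ and $\sigma$, the condition $\langle M,\phi M\rangle\subseteq R$ says that $t$ lies in a certain class of $R/\fd_S$, which is the class of $2D$ if $\sigma=\id$. An admissible triple $\xi$ determines an order $C_\xi$ of $K_\xi=F\big(\sqrt{v^2(t^2-4D^2)}\big)$, with
$$\fd_{C_\xi}=(4D^2-t^2)\,\fd_S^{-1},$$
and a homomorphism $o_\xi:C_\xi\to\cO/\mu\cO$. There are finitely many admissible triples.
\item[(ii)] Consider the quadruples $(A,\lambda,\iota,\iota')$ such that $(A,\lambda,\iota)$ and $(A,\lambda,\iota')$ lie on $X$, $\iota|_R=\iota'|_R$, and $\iota(\cO)\ne\iota'(\cO)$. Their isomorphism classes are in bijection, compatibly with $(A,\lambda,\iota)$, with
$$\coprod_{\xi\ \mathrm{admissible}}\CM(C_\xi,o_\xi).$$
The crossings of $\widetilde X_F$ are exactly the images of these sets. For a symmetric order $S$, the crossings of $\widetilde X_S$ are the images of those with $\xi=(S,\id,t)$. In particular $b_S$ is an isomorphism if $|\fd_S|\geq|4D|$.
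\item[(iii)] Every crossing $x$ of $\widetilde X_F$ with $|\fd_A|>|4D|$ belongs to $\cT_F$. At such a point $\cH_F$ is smooth, $\widetilde X_F$ is analytically a union of $r\geq2$ linear subspaces of dimension $n$ in $\C^{3n}$ meeting pairwise in $0$, and $b_F^{-1}(x)$ has $r$ points.
\end{enumerate}
\end{theorem}

For the crossings with $|\fd_A|\le|4D|$, membership in $\cT_F$ is decided by the criterion of Theorem \ref{A}(ii); we do not give a closed formula for it.

\begin{theorem}\label{C}
Fix $F$ and $\eps>0$. Let $m_0$ be the minimum of $|\fd_S|$ over the symmetric orders of $\cO$. Then $m_0\ll|D|^{1/2}$ and, for $|D|$ large enough,
$$|D|^{2-\eps}\,m_0^{-3/2}\ll\#\cT_F\ll|D|^{2+\eps}\,m_0^{-3/2}.$$
The lower bound holds even for the number of points with more than one preimage under $b_F$. In particular, over a given $F$, the map $b_F$ can be injective only for finitely many algebras $B$.
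\end{theorem}

The constants depend only on $F$ and $\eps$. The one in the lower bound is ineffective.

\begin{theorem}\label{D}
Let $F=\Q$.
\begin{enumerate}
\item[(i)] If $D=6$ or $10$, then $X/W_\Q\to\cA_2$ is a closed immersion. For every other $D$ and every $\mu$ it is not injective. Thus the image of $X$ in $\cA_2$ is smooth if and only if $D\in\{6,10\}$.
\item[(ii)] For a symmetric order $S$ of discriminant $m$, the map $X/W_S\to\cH_S$ is a closed immersion if and only if $m\geq4D$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{A}}

Let $\iota:\cO\to\End(\Lambda)$ be the given action. Let $Y$ be the space of pairs $(\iota',J)$, where $\iota'$ is a $\Gamma_S$-conjugate of $\iota$ and $J\in\cD_S$ commutes with $\iota'(\cO)$. Then $X=\Gamma_S\backslash Y$.

The adjoint of $\iota'(a)$ for the inner product $E(x,Jy)$ is $\iota'(a^\varrho)$. Hence the Hilbert-Schmidt norm of $\iota'(a)$ depends only on $a$. So only finitely many $\iota'$ occur when $J$ stays in a compact set. This shows that $\pi_S$ is proper with finite fibres, hence finite.

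By Lemma \ref{genus}, the conjugates of $\iota$ with image $\iota(\cO)$ are the maps $\iota\theta$ with $\theta\in\widetilde W_S$. Therefore $\pi_S$ factors through $X/W_S$, and
\begin{equation}\label{fibre}
b_S^{-1}(x)=G\backslash\{\text{branches at }x\}.
\end{equation}
The elements of $\cD_\cO$ generate the $\R$-algebra of right multiplications by $B\otimes\R$. So a very general $J\in\cD_\cO$ has $\End(A)=\cO$. Such a point has one branch, and its stabilizer in $\widetilde W_S$ is $I_S$. Thus $W_S$ acts faithfully, and $b_S$ is a finite birational map from a normal variety. This proves (i).

The Cayley transform $J'\mapsto(J'+J)^{-1}(J'-J)$ realizes $\cD_S$ as a bounded domain in $T$. In these coordinates $G$ acts linearly, and commuting with a given endomorphism of $A$ is a linear condition. This gives the description of the germ. The germ is normal if and only if the fibre \eqref{fibre} is one point and $T_1/G_1\to T/G$ is a closed immersion near $0$. Since the rings of invariants are graded, this is the stated criterion. If $r=1$, then $G_1=G$ and the restriction is onto by averaging. This proves (ii).

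At a crossing, let $Q$ be the commutant in $\End_\Q(B)$ of $\iota(\cO)$ together with a second branch. It is a proper $\Q$-subalgebra of $B$, acting on the right, and $J\in Q\otimes\R$. Suppose that $FQ=B$. Then $Q$ has no nonzero nilpotent ideal and its centre lies in $F$. So $Q$ is central simple over a subfield $F_0$, and $B=Q\otimes_{F_0}F$ with $F_0\neq F$. Both hypotheses of (iii) exclude this, the first because it gives $F\subseteq Q$. Hence $FQ$ is a proper $F$-subalgebra containing a square root of $-1$ at every real place, that is, a CM quadratic extension of $F$. So every crossing is a Heegner point. The Zariski closed set $\cT_S$ is then countable, hence finite. \qed

\section{The endomorphisms at a Heegner point}

In Sections 5 to 8 the datum is of principal type and $B$ is a division algebra.

Let $(A,\lambda,\iota)$ be a Heegner point and $K=C_A\otimes\Q$. We identify $B$ with its image under $\iota$, so that $\End_R(A)\otimes\Q=B\otimes_FK$. Since $\cO$ is maximal, $B\cap\End(A)=\cO$. We extend $\tr$, $\n$ and $\langle\,,\rangle$ to this quaternion algebra over $K$.

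The Rosati involution is $\varrho$ on $B$ and complex conjugation on $K$. Let $K^-$ be the line of imaginary elements of $K$. The symmetric elements form the space $F\oplus V$, where
$$V=P_F\oplus\mu^{-1}K^- .$$
This sum is orthogonal for the totally positive definite form $u\mapsto u^2$. Let $L_A\subset V$ be the lattice of all $2x-\tr x$ with $x\in\End_R(A)$ symmetric. It is integral and $L_A\cap P_F=P$.

\begin{lemma}\label{end}
\begin{enumerate}
\item[(a)] Let $\alpha\in\cO$ and $\gamma\in K$. Then $\mu^{-1}(\gamma-\alpha)\in\End(A)$ if and only if $\gamma\in C_A$ and $o_A(\gamma)=\alpha\bmod\mu\cO$.
\item[(b)] Let $C_{A,\fp}=R_\fp[\gamma]$. If $\alpha,\beta\in B_\fp$ and $\alpha+\beta\gamma\in\End_R(A)_\fp$, then $\beta\in\mu^{-1}\cO_\fp$.
\item[(c)] $\vol L_A=4\fd_A$.
\item[(d)] If $|\fd_A|>|4D|$, every $R$-linear automorphism of $(A,\lambda)$ lies in $\cO$.
\end{enumerate}
\end{lemma}

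\begin{proof}
Both conditions in (a) say that $(\gamma-\alpha)\Lambda\subseteq\mu\Lambda$.

(b) Identify $\Lambda_\fp$ with $\cO_\fp$. Then $\gamma$ is the right multiplication by some $c\in\cO_\fp$, and $c\notin R_\fp+\fp\cO_\fp$ because $\gamma$ generates $C_{A,\fp}$. If $f(x)=\alpha x+\beta xc$ preserves $\cO_\fp$, then $\beta[x,c]=f(x)-f(1)x\in\cO_\fp$ for all $x\in\cO_\fp$. Now apply Lemma \ref{order}(c).

(c) By (b), the projection of $L_{A,\fp}$ to the line orthogonal to $P_F$ lies in $R_\fp\,\mu^{-1}(\gamma-\bar\gamma)$. The symmetric endomorphism $\mu^{-1}(\gamma-c):x\mapsto\mu^{-1}[x,c]$ shows that equality holds. So $\vol L_A=4D\cdot D^{-1}\fd_A$.

(d) Write the automorphism as $\alpha+\beta\eta$, with $\alpha,\beta\in B$ and $0\ne\eta\in K^-$. Its product with its Rosati adjoint is $1$, whence $\alpha\alpha^\varrho-\eta^2\beta\beta^\varrho=1$. At each real place both $\alpha\alpha^\varrho$ and $-\eta^2\beta\beta^\varrho$ are positive semidefinite. So all conjugates of $\eta^2\n(\beta)$ lie in $[-1,1]$. Locally $\eta=a(\gamma-\bar\gamma)$ with $a\in F_\fp$, and $2a\beta\in\mu^{-1}\cO_\fp$ by (b). Hence $4D\eta^2\n(\beta)\in\fd_A$. This element has absolute norm at most $|4D|$, so it is zero. As $B$ is a division algebra, $\beta=0$.
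\end{proof}

The next statement is Eichler's count of optimal embeddings, in the form that we need. We write $h(C)=\#\Pic(C)$.

\begin{proposition}\label{count}
Let $C$ be an $R$-order in a CM quadratic extension $K/F$. The set $\CM(C,o)$ is empty if some $\fp\mid D$ splits in $K$. Otherwise
$$\#\CM(C,o)=\sum_{C'}e(C')\,[R^*:N_{K/F}C'^*]\,\frac{h(C')}{h(R)} .$$
Here $C'$ runs over the orders containing $C$ which are maximal at all $\fp\mid D$, and $e(C')\geq1$ is the number of extensions of $o$ to $C'$. The term $C'$ counts the elements with $C_A=\psi(C')$.
\end{proposition}

\begin{proof}
Let $\cO'$ be the right order of $\Lambda$. An embedding $C\to\cO'$ commutes with exactly one $J\in\cD_\cO$. So we must count the embeddings inducing $o$, up to conjugation by $\cO'\cap B^1$. Sort them by the order $C'$ which they embed optimally and by the induced map $o':C'\to\cO/\mu\cO$.

For $\fp\nmid D$, the optimal embeddings $C'_\fp\to\cO'_\fp$ form one conjugacy class under units. For $\fp\mid D$ they exist if and only if $C'_\fp$ is the maximal order of a field. In that case they form two classes or one, according as $\fp$ is inert or ramified, and the classes correspond to the possible $\fp$-components of $o'$ (cf.\ \cite[II.3]{Vi}). A non-maximal suborder of $C'_\fp$ has residue field $R/\fp$, so $o$ always extends.

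Fix $C'$, $o'$ and an inclusion $K\subset B$. There is then a finite idele $\hat g$ of $B$ such that the desired embeddings are the conjugations by the elements $b=\hat u\hat g\hat a$ of $B^*\cap\widehat\cO'^*\hat g\widehat K^*$. By the facts on ideals recalled in Section 1, the map $b\mapsto(\hat aC',\n(b))$ identifies these elements, modulo $\cO'\cap B^1$, with the pairs $(\mathfrak a,c)$, where $\mathfrak a$ is an invertible $C'$-ideal and $cR=\n(\hat g)N_{K/F}\mathfrak a$. The norm $\Pic(C')\to\Pic(R)$ is onto by class field theory, since $K/F$ ramifies at infinity. So the pairs form $[R^*:N_{K/F}C'^*]\,h(C')/h(R)$ orbits under $K^*$.
\end{proof}

\section{Proof of Theorem \ref{B}}

\subsection{The congruence}
Work at a prime $\fp$. Scale $v$ so that it generates $P_\fp\cap S_\fp$; then $v^2$ generates $\fd_S$. Put $v'=\sigma(v)$. Lemma \ref{order}(a) gives
$$M_\fp=S_\fp\oplus R_\fp w=\sigma S_\fp\oplus R_\fp w',\qquad w=s+v^{-1}\mu,\quad w'=s'+v'^{-1}\mu,$$
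where $s$ and $s'$ lie in the dual lattices $v^{-1}S_\fp$ and $v'^{-1}\sigma S_\fp$. Clearly $\langle M,\phi S\rangle\subseteq R$, and $\langle\sigma y,\phi w\rangle=\langle y,w\rangle$ is integral for $y\in S$. So the only condition is the integrality of
$$\langle w',\phi w\rangle=\langle s',\sigma s\rangle-t/v^2 .$$
Since $v^2\langle s',\sigma s\rangle\in R_\fp$, these conditions together define one class of $R/\fd_S$. If $\sigma=\id$, the class contains $2D$, because then $\phi=\id$.

\subsection{The order $C_\xi$}
Let $\xi$ be admissible, and write $K_\xi=F(\eta)$ with $\eta^2=v^2(t^2-4D^2)$; when $v$ is rescaled, so is $\eta$. Set
\begin{equation}\label{j}
j(v)=v',\qquad j(v\mu)=\frac t{2D}\,v'\mu+\frac12\,\mu^{-1}\eta .
\end{equation}
These elements of $B\otimes_FK_\xi$ are symmetric, they anticommute, and their squares are $v^2$ and $Dv^2=(v\mu)^2$. So \eqref{j} defines an $F$-embedding $j:B\to B\otimes_FK_\xi$ compatible with the involutions. Note that $t=\langle\mu,j(\mu)\rangle$.

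For $x\in M$, the component of $j(x)$ in $B$ is $\phi(x)$, which lies in the dual of $M$. By Lemma \ref{order}(b),
\begin{equation}\label{gamma}
j(x)=\mu^{-1}(\gamma-\alpha),\qquad\alpha\in\cO,\quad\gamma\in K_\xi,\quad\gamma+\bar\gamma=\tr\alpha .
\end{equation}
The pair $(\gamma,\alpha)$ is unique up to adding an element of $R$ to both entries. Taking reduced norms gives
$$\gamma\bar\gamma=\n(\alpha)-D\,\n(x).$$
Thus $\gamma$ is integral, and $\alpha$ satisfies the quadratic equation of $\gamma$ modulo $D$.

Let $C_\xi$ be the $R$-module of all $\gamma$ occurring in \eqref{gamma}. We have $\gamma\in F$ exactly when $x\in S$, so $C_\xi/R\simeq M/S$. Locally $C_\xi=R_\fp+R_\fp\gamma$, where $\gamma$ is attached to $x=w$. Hence $C_\xi$ is an order. For this generator $\gamma-\bar\gamma=\eta/v^2$, so the local discriminant is
\begin{equation}\label{disc}
(\gamma-\bar\gamma)^2=(t^2-4D^2)/v^2 .
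\end{equation}
Put $o_\xi(\gamma)=\alpha\bmod\mu\cO$. This is well defined, since $\gamma=0$ forces $\alpha=-\mu\sigma(x)$. It is a ring homomorphism by the remark on quadratic equations.

There are finitely many $t\in R$ with $4D^2-t^2\succ0$, and $\fd_S$ divides $4D^2-t^2$ by \eqref{disc}. As $P$ is totally definite, it has finitely many lines of a given volume. This completes the proof of (i).

\subsection{The bijection}
Let $(A,\lambda,\iota,\iota')$ be a quadruple as in (ii). By Theorem \ref{A}(iii) it lies over a Heegner point, and we use the notation of Section 5. The planes $P_F$ and $\iota'(P_F)$ of the ternary space $V$ are distinct, because they generate distinct algebras. So they meet in a line $F\iota'(v)$, with $v\in P_F$.

Let $S=\cO\cap F(v)$ and $\sigma=\iota'|_S$. Both $\cO$ and $\iota'(\cO)$ are maximal, so $\sigma S=F(v')\cap\End(A)$ is a symmetric order of $\cO$. The vector $\iota'(v\mu)\in V$ is orthogonal to $v'$, has square $Dv^2$, and is not in $P_F$. Hence there are a unique $t\in F$ with $4D^2-t^2\succ0$ and a unique $F$-isomorphism $\psi:K_\xi\to K$ such that $\iota'=(1\otimes\psi)j$. For $x,y\in M$, the number $\langle y,\phi x\rangle=\tr(y\,\iota'(\bar x))$ is integral. So $\xi=(S,\sigma,t)$ is admissible.

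Conversely, take an admissible $\xi$, a Heegner point $(A,\lambda,\iota)$, and an $F$-isomorphism $\psi:K_\xi\to K$. Put $\iota'=(1\otimes\psi)j$. Since $M$ generates $\cO$, we have $\iota'(\cO)\subseteq\End(A)$ if and only if $\iota'(M)\subseteq\End(A)$. By \eqref{gamma} and Lemma \ref{end}(a), this holds if and only if $\psi(C_\xi)\subseteq C_A$ and $o_A\psi=o_\xi$. In that case $(A,\lambda,\iota')\in X$ by Lemma \ref{genus}. The two constructions are inverse to each other.

The maps $\iota$ and $\iota'$ agree on a given symmetric order $S$ exactly when $\xi=(S,\id,t)$. Then
\begin{equation}\label{kappa}
t=2D-\kappa,\qquad\kappa\in\fd_S,\qquad0\prec\kappa\prec4D,
\end{equation}
which forces $|\fd_S|<|4D|$. This proves (ii).

For (iii), apply Lemma \ref{end}(d) to two branches. It gives $G\subseteq\cO\cap\iota'(\cO)=\sigma S$. This is an order in a totally real field, so $G=\{\pm1\}$, which acts trivially on $T$. Now use Theorem \ref{A}(ii) and \eqref{fibre}. Two of the spaces $T_i$ meet only in $0$ because crossings are countable. \qed

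\subsection{A supply of crossings}
To apply Proposition \ref{count} we must control $C_\xi$ at the primes dividing $D$.

\begin{lemma}\label{local}
Let $\xi=(S,\id,t)$ be as in \eqref{kappa} and let $\fp\mid D$. Put $m=v^2$ for a generator $v$ of $P_\fp\cap S_\fp$, and write $\kappa=km$. Then $C_{\xi,\fp}$ has discriminant $\delta=k(km-4D)$, and $\fp$ does not split in $K_\xi$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\fp\nmid km$;
\item[(b)] $\delta$ has valuation $1$;
\item[(c)] $k$ is the square of a unit of $R_\fp$.
\end{enumerate}
The order $C_{\xi,\fp}$ is maximal in cases (a) and (b), and its conductor divides $2$ in case (c).
\end{lemma}

\begin{proof}
The value of $\delta$ is given by \eqref{disc}. In case (a), $\delta/k^2m\equiv1\bmod4\fp$ is the square of a unit, so $C_{\xi,\fp}\simeq S_\fp$. Case (b) is clear. If $k=\ell^2$, then $\delta=\ell^2(\ell v+2\mu)^2$, so $K_{\xi,\fp}$ is isomorphic to the subfield $F_\fp(\ell v+2\mu)$ of $B_\fp$. Let $R_\fp[x]\subset\cO_\fp$ be its maximal order. Then $\ell v+2\mu=f\cdot(2x-\tr x)$, where $f$ generates the conductor. Multiplying by $\mu^{-1}$ and taking traces gives $4=2f\tr(\mu^{-1}x)\in2fR_\fp$.
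\end{proof}

\section{Proof of Theorem \ref{C}}

Put $\Delta=|D|$. After multiplying $\mu$ by a unit, which does not change the moduli problem, all conjugates of $D$ are $\asymp\Delta^{1/n}$. We use three standard facts.

\emph{Reduction.} Let $(L,q)$ be a totally positive definite integral $R$-lattice of rank $r\le3$. There are $e_1,\dots,e_r\in L$, spanning a sublattice of bounded index, and real numbers $1\ll\lambda_1\le\dots\le\lambda_r$, such that at each real place $\tau$
\begin{equation}\label{red}
\tau\Big(q\big(\textstyle\sum x_ie_i\big)\Big)\asymp\sum\lambda_i\,\tau(x_i)^2,\qquad(\lambda_1\cdots\lambda_r)^n\asymp|\vol L| .
\end{equation}
Indeed, choose $e_i$ with $\lambda_i=\tr_{F/\Q}q(e_i)$ minimal among the vectors which are $F$-independent of the previous ones. Minkowski's second theorem gives the relation on the right. At each place the Gram determinant of the $e_i$ is at most $\prod\lambda_i$, and its norm is $|\vol L|$ times the square of the index. The remaining claims follow.

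\emph{The divisor bound.} A quadratic polynomial in two variables over $R$, with totally definite quadratic part and with all conjugates of its coefficients of size $\Delta^{O(1)}$, has $O(\Delta^\eps)$ zeros in $R^2$. Completing squares reduces this to a norm equation in a CM extension of $F$.

\emph{Class numbers.} For CM quadratic $R$-orders one has $|\fd_C|^{1/2-\eps}\ll h(C)\ll|\fd_C|^{1/2+\eps}$. This follows from the Brauer-Siegel theorem \cite[XVI]{La} and the formula for the class number of an order, since regulators and unit indices are bounded for fixed $F$.

\subsection{The upper bound}
Every symmetric order $S$ contains some $v\in P$ such that $v^2R=\fd_S\mathfrak c^2$, with $\mathfrak c$ in a fixed finite set of ideals, and such that all conjugates of $v^2$ are $\asymp|\fd_S|^{1/n}$. Apply \eqref{red} to $P$. The line $Fe_1$ shows that $m_0\ll\Delta^{1/2}$. If $|\fd_S|\le Y$ and $v\notin Fe_1$, then $\lambda_2^n\ll Y$, and there are $O(Y(\lambda_1\lambda_2)^{-n/2})$ possibilities for $v$. So there are $O(1+Y\Delta^{-1/2})$ symmetric orders with $|\fd_S|\le Y$.

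A given ideal $\fd_S$ of norm at most $|4D^2|$ allows $O(1)$ values of $v^2$. By the divisor bound it belongs to $O(\Delta^\eps)$ pairs $(S,\sigma)$.

We count the admissible triples with $Y\le|\fd_S|<2Y$ in two ways. For each $(S,\sigma)$ there are $O(1+\Delta/Y)$ values of $t$. On the other hand there are $O(\Delta)$ values of $t$ in all, and $\fd_S$ divides $4D^2-t^2$. By Proposition \ref{count}, each triple contributes $O(\Delta^{1+\eps}Y^{-1/2})$ crossings. The total for this range is therefore
$$\ll\Delta^{1+\eps}\,Y^{-1/2}\min\big\{(1+Y\Delta^{-1/2})(1+\Delta Y^{-1}),\ \Delta\big\}.$$
For $m_0\le Y\le\Delta^{1/2}$ this is $O(\Delta^{2+\eps}m_0^{-3/2})$. In the ranges from $\Delta^{1/2}$ to $\Delta$, from $\Delta$ to $\Delta^{3/2}$, and beyond $\Delta^{3/2}$, it is bounded up to $\Delta^\eps$ by $\Delta^{3/2}Y^{-1/2}$, $\Delta^{1/2}Y^{1/2}$ and $\Delta^2Y^{-1/2}$ respectively. Each of these is at most $\Delta^{5/4}\ll\Delta^2m_0^{-3/2}$. Summing over the $O(\log\Delta)$ dyadic ranges gives the upper bound.

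\subsection{The lower bound}
Fix $S$ with $|\fd_S|=m_0$, and put $Z=\Delta/m_0\gg\Delta^{1/2}$. Consider the $\kappa\in\fd_S$ with $D\prec\kappa\prec3D$. For an ideal $\mathfrak q$, each class of $\fd_S/\mathfrak q\fd_S$ contains $cZ/|\mathfrak q|+O(Z^{1-1/n})$ of them, where $c>0$ depends only on $F$.

In the notation of Lemma \ref{local}, impose the following conditions at the primes $\fp\mid D$. If $\fp\mid2$, require $k\equiv1\bmod4\fp$. If $\fp\nmid2$, require $k\not\equiv0\bmod\fp$, and also $k\not\equiv4D/m\bmod\fp$ when $\fp\mid m$; in that case $m$ has valuation $1$. One of the cases of Lemma \ref{local} then applies at each $\fp\mid D$. At most two classes are excluded at each odd prime. If $D$ has $\omega$ prime factors, inclusion and exclusion leaves at least
$$c'\,3^{-\omega}Z-O(3^\omega Z^{1-1/n})\gg Z\Delta^{-\eps}$$
values of $\kappa$ for large $\Delta$, where $c'>0$ depends only on $F$.

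For each of them, enlarge $C_\xi$ at the primes dividing $D$ to an order $C'$ which is maximal there. The index is bounded, so $|\fd_{C'}|\asymp\Delta^2/m_0$. By Proposition \ref{count} and Theorem \ref{B}(ii), we obtain $\gg\Delta^{2-\eps}m_0^{-3/2}$ distinct quadruples $(A,\lambda,\iota,\iota')$ with
$$|\fd_A|\asymp\Delta^2/m_0\gg\Delta^{3/2}.$$
For large $\Delta$, Theorem \ref{B}(iii) applies to all of them.

A point with $r$ branches comes from at most $(r\,\#\widetilde W_F)^2$ quadruples. The order of the finite group $\widetilde W_F\subset\mathrm{GL}_{4n}(\Z)$ is bounded. So it remains to show that $r\ll\Delta^\eps$ at these points.

Take $e_1,e_2\in P$ as in \eqref{red}. The vector $e_1\wedge e_2$ has a norm $a\in R$ all of whose conjugates are $\asymp\Delta^{1/n}$. A branch $\iota'(\cO)$ is determined by the vector $\iota'(e_1)\wedge\iota'(e_2)$ of $\bigwedge^2L_A$, which also has norm $a$. By Lemma \ref{end}(c) this ternary lattice has volume $16\fd_A^2$, whose absolute norm is $\gg\Delta^3$ and $\ll\Delta^4$. Apply \eqref{red} to it. We get $\lambda_3\gg\Delta^{1/n}$, so the third coordinate of a vector of norm $a$ takes $O(1)$ values. For each of them, the divisor bound leaves $O(\Delta^\eps)$ choices for the other two. \qed

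\section{Proof of Theorem \ref{D}}

Now $F=\Q$, and $d<0$ denotes the discriminant of $C_A$. Write $P$ as a reduced form $ax^2+2bxy+cy^2$, so that
$$ac-b^2=4D,\qquad0\le2b\le a\le c,\qquad a^2\le16D/3 .$$
Its primitive values are the discriminants of the symmetric orders. They are congruent to $0$ or $1$ modulo $4$, they are at least $5$, and they are fundamental and non-split at every $p\mid D$. If $a$ and $c$ are both even, then $4$ divides $a$, $2b$ and $c$, and so $D\equiv0,3\bmod4$. Hence $a$ or $c$ is odd when $D$ is even.

\subsection{Discriminants other than $6$ and $10$}
Let $m$ be a primitive value of $P$, and let $k>0$ be an integer such that one of the cases of Lemma \ref{local} holds at each $p\mid D$. Put $f=2$ if $D$ is even and we use case (c) at $2$, and $f=1$ otherwise. Suppose that $k>f^2$ and
\begin{equation}\label{crit}
\frac{4D}m>\frac{k^2}{k-f^2}.
\end{equation}
Then Proposition \ref{count} gives a crossing with $|d|\geq k(4D-km)/f^2>4D$. By Theorem \ref{B}(iii), $b_\Q$ is not injective. We now find such $m$ and $k$.

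First take $m=a$, so that $4D/m\geq\sqrt{3D}$, and $k=\ell^2$, where $\ell$ is the least prime not dividing $D$. If $D$ is odd, then $\sqrt{3D}\geq\sqrt{45}>16/3$ and \eqref{crit} holds. If $D$ is even, it suffices that $3D>\big(\ell^4/(\ell^2-4)\big)^2$. This holds in the following ranges:
$$\begin{array}{c|cccccc}\ell&3&5&7&11&13&17\\\hline D\geq&88&296&949&5220&9988&28628\end{array}$$
It also holds for $\ell\geq19$, because the product of the primes below $\ell$ then exceeds $\ell^4$; this is true for $\ell=19$ and follows inductively from Bertrand's postulate. Now $D$ has an even number of prime factors, and $D\geq30030$ if it has six or more. So the only cases left are $D=2p$, and $D=30p$ with $7\le p\le31$.

\emph{Let $D=2p$ with $p\geq7$.} If $a$ is odd, put $m=a$; then $m\le\sqrt{32p/3}\le p+2$. Otherwise $8\le a\le\sqrt{32p/3}$, and we put $m=c$; then $m\le8p/a+a/4\le p+2$ by convexity in $a$. In both cases $m$ is odd. Take $k=3$. Case (a) holds at $2$. It also holds at $p$ unless $m=p$, and then $\delta=-15p$ and case (b) holds. Finally $4D/m\geq56/9>9/2$.

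\emph{Let $D=30p$ with $7\le p\le31$.} Here $a\le70$. A primitive value of $P$ is $5\bmod8$ or $8,12\bmod16$. It is not $1\bmod3$, not $\pm1\bmod5$, and not divisible by $9$. Hence $a\in\{5,8,12,53,60\}$. We take $m=a$.
\begin{itemize}
\item If $a=53$, then $p\geq19$. For $k=7$ case (a) holds everywhere, and $4D/m>49/6$.
\item If $a=60$, then $p\geq23$. For $p=23$ we would have $(b,c)=(30,61)$, and $61$ is not an allowed value. So $4D/m\geq58>2401/45$, and $k=49$ works.
\item If $a\le12$ and $p\geq11$, then $4D/m\geq110$, and $k=49$ works.
\item Let $a\le 12$ and $p=7$. The value $a=8$ is split at $7$. The value $a=12$ would give $c=70$ or $73$, neither of which is allowed. So $a=5$ and $4D/m=168>14641/117$, and $k=121$ works.
\end{itemize}

\subsection{The tangent space}\label{tangent}
At a Heegner point, choose an orthonormal basis of $\mathrm{Lie}(A)$. Then $G\subset\mathrm U(2)$, and $V\otimes\R$ is the space of traceless Hermitian matrices. The tangent space $T$ of the Siegel domain consists of the symmetric matrices $Z=\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$, with the action $Z\mapsto gZg^t$. An endomorphism $u$ deforms along $Z$ if and only if $uZ=Z\bar u$, the bar here denoting complex conjugation of the entries.

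Writing $Z=Y\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ identifies $T$ with $V\otimes\C$. The action becomes $Y\mapsto\det(g)\,gYg^{-1}$, and $u\in V$ deforms along $Y$ if and only if $uY=-Yu$. So the tangent line of a branch $\iota(\cO)$ is spanned by a real vector $Y$ normal to $\iota(P)$.

On this line $x$ and $z$ have the same modulus. Moreover $y\ne0$ if $\diag(1,-1)\in\End(A)$. Otherwise this involution would be orthogonal to $Y$, and so it would lie in the division algebra $B$.

\subsection{The discriminants $6$ and $10$}
Here $X$ has genus $0$ and $W_\Q\simeq(\Z/2\Z)^2$, by \cite[Section 4]{Ro}.

\emph{The map $b_\Q$ is injective.} At a crossing, $|d|f^2m=4D^2-t^2$ for integers $f$, $t$ and $m\geq5$. So $|d|\le28$ for $D=6$ and $|d|\le80$ for $D=10$. By Proposition \ref{count}, there are $h(d)\prod_{p\mid D}\big(1-(\frac dp)\big)$ points of discriminant $d$ on $X$ if $d$ is fundamental at the primes dividing $D$, and none otherwise. In the above ranges, the discriminants which occur are the following:
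$$\begin{array}{c|c|c|c}
&2\text{ points}&4\text{ points}&8\text{ points}\\\hline
D=6&-3,-4,-24&-19&\\
D=10&-8,-20,-40&-3,-27,-35,-43,-52,-67,-72&-68
\end{array}$$
The value $d=-68$ does not occur at a crossing, since it would force $f=1$, $m=5$ and $t^2=60$. A faithful action of $(\Z/2\Z)^2$ on $\mathbb P^1$ has three orbits of size $2$, and all its other orbits have size $4$. So each remaining entry of the table is a single orbit. Since $d$ depends only on $A$, the map $b_\Q$ is injective.

\emph{The map $b_\Q$ is unramified.} Let $T_1$ be the tangent line of a branch at a crossing. Its stabilizer acts on it through a cyclic group, of order $e$ say. By Theorem \ref{A}(ii) it suffices to find a homogeneous $G$-invariant of positive degree at most $e$ which does not vanish on $T_1$. By the theorems of Weil and Torelli, $(A,\lambda)$ is either a product of elliptic curves or the Jacobian of a curve with automorphism group $G$.

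Let $A=E_1\times E_2$, with an adapted basis. If $x=z=0$ on $T_1$, then $T_1$ is $G$-stable and the invariant is obtained by averaging. So assume $xyz\neq0$. If $E_1\not\simeq E_2$, one of these isogenous curves has only the automorphisms $\pm1$, and $x$ or $z$ is invariant. If $E_1=E_2$ has $2s$ automorphisms, the scalars of $G$ show that $s\mid e$. The invariant $x^s+z^s$ then works, unless $z=\zeta x$ on $T_1$ with $\zeta^s=-1$. In that case $\left(\begin{smallmatrix}0&1\\\zeta&0\end{smallmatrix}\right)\in G$ acts on $T_1$ by $\zeta$. So $2s\mid e$, and the invariant $y^{2s}$ works.

Let $A$ be a Jacobian. By Bolza's classification \cite{Bol}, $G$ is cyclic of order $2$ or $10$, or dihedral of order $4$ or $8$, or it contains the symmetric group $\mathfrak S_3$. The order $10$ is impossible, as $\mathrm M_2(K)$ has no element of order $5$. An involution $g\ne-1$ of $G$ lies in $V$ and acts on $V\otimes\C$ as the reflection along $g$. So if $\#G\le8$, then $G$ acts through at most two commuting reflections. Either a linear invariant is nonzero on $T_1$, or the product of these reflections acts on $T_1$ as $-1$. In the latter case the quadratic form of $V$ is the required invariant.

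It remains to exclude $G\supseteq\mathfrak S_3$. The three involutions $g_i\in\mathfrak S_3$ have sum $0$ in $V$. By Lemma \ref{end}(b), $g_i=y_i+\frac12h_i\,\mu^{-1}\sqrt d$ with $y_i\in P_\Q$ and $h_i\in\Z$. No $h_i$ vanishes, since $B$ is a division algebra, and their sum is $0$. So some $h_i^2\geq4$. From $1=g_i^2\geq h_i^2|d|/4D$ we get $|d|\le D$, and hence $|d|\le8$ by the table. Thus $\vol L_A\le32$.

The lattice $L_A$ has no vector $u$ with $u^2=1$, since $(1+u)/2$ would be a symmetric idempotent of $\End(A)$. Its values are $0$ or $1$ modulo $4$, so its minimum is at least $4$. By a theorem of Gauss \cite[II.3]{Ca}, the cube of the minimum of a positive ternary lattice is at most twice its volume. Equality holds only for the face-centred cubic lattices, all of whose values are multiples of the minimum. So all values of $L_A$ are multiples of $4$. But $P\subset L_A$ has an odd value. This contradiction completes the proof of (i).

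\subsection{Hilbert modular surfaces}
If $m\geq4D$, there are no crossings by Theorem \ref{B}(ii). Let $m<4D$. By Lemma \ref{local}(c) with $k=1$, the triple $(S,\id,2D-m)$ gives a crossing $x_0$ of $\widetilde X_S$, with $K=\Q(\sqrt{m-4D})$. Suppose that $x_0\notin\cT_S$.

Choose the basis of Section \ref{tangent} so that $S=\cO\cap\Q(v)$ is diagonal. The tangent space of $\cD_S$ is then $y=0$. The group $G$ is now a cyclic group of roots of unity in the biquadratic field $K(v)$, of order $2,4,6,8$ or $12$. An element $\diag(g_1,g_2)$ acts by $(x,z)\mapsto(g_1^2x,g_2^2z)$.

By Theorem \ref{A}(ii), some $g\in G$ carries $\iota(\cO)$ to $\iota'(\cO)$. It moves a tangent line, so $g^2\notin K$. Conjugation by $g$ is a rotation of the plane lattice $L_A\cap v^\perp$, and it carries the line of $v\mu$ to that of $\iota'(v\mu)$. By \eqref{j}, the angle between these vectors has cosine $t/2D$. The trace of the rotation is an integer, so $D\mid t$, and hence $D\mid m$.

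If $G$ is generated by an element $\zeta$ of order $8$ or $12$, then $\zeta+\zeta^{-1}\in S$, so $m=8$ or $12$ respectively. Since $D\mid m$, we get $D=6$, $m=12$ and $K=\Q(\sqrt{-3})$. But then $g^2\in K$. The orders $2$ and $4$ also give $g^2\in K$. So $G$ has order $6$, and it acts through $(x,z)\mapsto(\zeta x,\zeta^{-1}z)$ with $\zeta$ of order $3$. The stabilizer of a branch then acts trivially, while there is no linear invariant. This contradicts Theorem \ref{A}(ii). \qed

\section{Three examples}

The first two examples show that the map into $\cA_g$ behaves differently from $\pi_F$. Let $(\cO_6,\mu)$ be a principally polarized maximal order of discriminant $6$ over $\Q$. If $2$ and $3$ split completely in $F$, then $\cO=\cO_6\otimes R$ is maximal of discriminant $6R$, and $(\cO,\mu)$ gives a datum of principal type.

\begin{example}
In a division algebra, an element $u\in\cO$ with $uu^\varrho=1$ is a root of unity in $F(\mu)$. Here $F(\mu)$ embeds in $\Q_3(\sqrt3)$, so $u=\pm1$ and $I_\Z$ is trivial. Corollary \ref{degree} gives
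$$W_\Z\simeq(\Z/2\Z)^2\times\Aut(F).$$
So the covering group of $X$ over its image in $\cA_g$ need be neither abelian nor a $2$-group.
\end{example}

\begin{example}
Let $F=\Q(\sqrt{145})$. Let $A=A_0\times A_0$ with the product polarization, where $A_0$ is a non-Heegner point of the Shimura curve of $(\cO_6,\mu)$. Sending $\sqrt{145}$ to
$$\begin{pmatrix}1&12\\12&-1\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}9&8\\8&-9\end{pmatrix}$$
defines two actions of $\cO$ on $A$, both on $X$. The group $\Aut(A,\lambda)$ consists of the signed permutation matrices, so the centres of the two branches are not conjugate under it. By \eqref{fibre}, $\cT_\Z\subset\cA_4$ contains a curve. Thus the hypothesis of Theorem \ref{A}(iii) cannot be dropped.
\end{example}

The last example shows that the finiteness in Theorem \ref{C} fails when $F$ varies, even among quadratic fields.

\begin{example}\label{smooth}
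Let $F=\Q(\sqrt p)$ with $p\equiv1\bmod24$ prime, and let $B$ ramify at the two primes above $3$. Take $\mu^2=-3$ and a maximal order $\cO$ containing $\zeta=(-1+\mu)/2$. We claim that $X/W_F\to\cH_F$ is a closed immersion.

At a crossing, $\langle\zeta,\iota'(\zeta)\rangle=(2+t)/4$ is an integer of $F$ with both conjugates in $(-1,2)$. Since $\sqrt p>3$, it is rational. So $t=\pm2$, and $\fd_S$ divides $4D^2-t^2=32$. Hence $v^2$ has even valuation at all odd primes. The same holds at the primes above $2$, because $B=\big(\frac{-3,\,v^2}F\big)$ splits there and $\Q_2(\sqrt{-3})/\Q_2$ is unramified. The narrow class number of $F$ is odd, so the totally positive element $v^2$ is a square in $F$. This is impossible in a division algebra. So there are no crossings.
\end{example}

\end{document}
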